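\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{Def}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\R}{\mathbb R}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cI}{\mathcal I}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cT}{\mathcal T}
\newcommand{\gm}{\mathfrak m}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\Quot}{Quot}
\DeclareMathOperator{\cycle}{cycle}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\td}{td}
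\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\re}{Re}

\begin{document}
\title[Universal semistable reduction]{Universal semistable reduction for families of coherent analytic sheaves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{semistable coherent sheaves, semistable reduction, Gauduchon metrics}
\subjclass[2020]{32G13, 14D20}

\begin{abstract}
We construct a universal semistable reduction for a generically semistable sheaf on the fibres of a proper morphism of arbitrary complex spaces. It lives on a canonical modification of the whole base, which leaves the semistable locus untouched. The result applies to K\"ahler morphisms, and to arbitrary Gauduchon metrics when the bad locus is compact. We show that without compactness semistable reduction fails on every non-K\"ahler compact surface, already over a bidisc.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
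\tableofcontents

\section{Introduction}

Langton's theorem \cite{Langton}, \cite[Theorem 2.B.1]{HL} provides semistable limits for one-parameter families of semistable sheaves on a projective manifold. In complex analytic geometry meromorphy cannot be tested on curves, and one needs a statement over bases of any dimension. The strongest such statement known to us is due to Toma \cite[Theorem 4.1]{Toma20}. He considers a compact complex manifold $Y$ whose degree functions are given by positive $\partial\bar\partial$-closed forms and are locally constant in flat families. Given a manifold $S$, a generically semistable sheaf on $Y\times S$ and a compact set $K\subset S$, he obtains a proper modification of $S$ and a flat model of the sheaf whose fibres over $K$ are semistable. The outcome depends on $K$ and on many choices. The assumption on the degrees rules out all non-K\"ahler surfaces.

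Our main result, Theorem \ref{thm:main}, goes further in three ways.

First, the reduction is global and universal. There is a distinguished proper modification $S'\to S$, which is an isomorphism over the good locus, and a distinguished flat model over $S'$ all of whose fibres are semistable. They represent a functor. Hence they are compatible with base change and with automorphisms.

Secondly, $Y\times S\to S$ is replaced by any proper morphism $X\to S$. Neither the base nor the fibres have to be smooth or reduced. For locally constant degrees the only assumption is that semistability be an open property. This is automatic when the degrees come from differential forms. We do not know whether it can be omitted for abstract degree functions.

Thirdly, the degrees need not be locally constant if the bad locus is compact, for instance if $S$ is compact. This covers every Gauduchon metric on every compact complex manifold.

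One would like to drop local constancy and compactness at the same time. Theorem \ref{thm:surface} shows that this is impossible: a compact Gauduchon surface admits semistable reduction over two-dimensional bases if and only if it is K\"ahlerian. What remains true for all Gauduchon metrics is the existence of semistable limits for bounded sequences (Theorem \ref{thm:limits}). Consequences for moduli spaces and for algebraic families are given in Section \ref{section:applications}.

The proofs do not use the reduction theorems of \cite{Toma20}. In Section \ref{section:limits} we blow up the subspace, possibly non-reduced, over which a destabilizing subsheaf persists, and we perform Langton's transformation along the exceptional divisor. Such a step is familiar from wall-crossing, see e.g.\ \cite{Yamada}, and over valuation rings from \cite[Section 6]{AHH}. It replaces a bad fibre by non-split extensions, so termination becomes a question about sheaves on a single fibre of $X\to S$. In Section \ref{section:main} the resulting local models are glued. For this we keep track of the map from the original sheaf to its model, which makes the model rigid. The pairs we use are analytic versions of Koll\'ar's quotient husks \cite{Kollar} when semistability means purity, and of stable pairs with small parameter \cite{Wandel}, \cite{Lin} in the Gieseker case. In the algebraic settings of these papers such pairs have proper moduli spaces, whereas here $S'$ has to be built directly. The alternative ``locally constant degrees or compact base'', and the use of the maximum principle in the second case, come from Teleman's work on openness of stability \cite{Teleman}.

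\section{Relative degrees and stability}\label{section:degrees}

Complex spaces are Hausdorff but not necessarily reduced. We fix a proper morphism $X\to S$ and integers $d\ge d'\ge0$. Base change by $T\to S$ is denoted by a subscript $T$. A \emph{family over $T$} is a coherent sheaf $E$ on $X_T$ which is flat over $T$. Its fibres are written $E_t$. The following notions are taken from \cite{Toma20}, \cite{Toma21}.

\begin{Def}\label{def:degrees}
A \emph{degree function in dimension $p$} on a compact complex space $Y$ is a homomorphism $\deg_p:K_0(Y)\to\R$ such that:
\begin{enumerate}
\item if $\dim F\le p$, then $\deg_p(F)$ depends only on the $p$-cycle $\cycle_p(F)$, and is positive if this cycle is non-zero;
\item $\deg_p$ takes finitely many values on any set of effective $p$-cycles on which it is bounded.
\end{enumerate}
A \emph{$(d,d')$-degree system on $X/S$} consists of degree functions $\deg_d,\dots,\deg_{d'}$ on every fibre, such that $t\mapsto\deg_p(E_t)$ is continuous for every family $E$ over every $T\to S$. It is \emph{strong} if these functions are locally constant.
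\end{Def}

We fix such a system and order $\Gamma:=\R^{d-d'}$ lexicographically. The slope of a $d$-dimensional sheaf $E$ on a fibre is
$$\mu(E):=\frac{1}{\deg_d(E)}\bigl(\deg_{d-1}(E),\dots,\deg_{d'}(E)\bigr)\in\Gamma .$$
The sheaf is \emph{semistable} if it is pure and $\mu(E')\le\mu(E)$ for all non-zero $E'\subset E$. ``Pure'' will always mean pure of dimension $d$. For $d'=d$ semistability is purity. In that case no degree function is needed, and we regard the system as strong.

Pure sheaves have Harder--Narasimhan filtrations \cite[Section 2]{Toma20}. For $E$ pure we put
$$\iota(E):=\mu_{\max}(E)-\mu(E)\ge0 .$$
Suppose that $E$ is $d$-dimensional and not semistable. Let $B(E)$ be its largest subsheaf of dimension $<d$ if $E$ is not pure, and its maximal destabilizing subsheaf otherwise. In both cases $G(E):=E/B(E)$ is pure and $\Hom(B(E),G(E))=0$.

We shall use the following results.
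\begin{enumerate}
\item[(T1)] \cite{Pourcin} The flat quotients of a coherent sheaf $E$ on $X_T$ are represented by a complex space $\Quot(E/T)$, separated over $T$. At a quotient $G=E_t/B$ the tangent space to its fibre over $t$ is $\Hom(B,G)$.
\item[(T2)] \cite{Flenner} Let $F$, $E$ be coherent sheaves on a space over $T$, with $E$ flat and with proper support over $T$. Then $T'\mapsto\Hom(F_{T'},E_{T'})$ is represented by the linear space associated with a coherent sheaf on $T$.
\item[(T3)] \cite{SiuTrautmann} A coherent sheaf with compact support on a complex space has a semi-universal deformation.
\item[(T4)] \cite{Hironaka} Let $T$ be reduced and $F$ coherent on $X_T$. Locally on $T$ there are a proper modification $T'\to T$ and a flat quotient $F_{T'}\to F'$, both of which are isomorphisms over a dense Zariski open subset of $T$.
\end{enumerate}

Recall also that the dimension of the fibres of a family is locally constant, and that purity is a Zariski open property in families. The latter is seen as follows. Embed $X_T$ locally in $T\times\C^N$. By flatness a local free resolution of $E$ restricts to resolutions of the fibres. Hence the set $\Sigma_k\subset X_T$ of points at which the fibre of $E$ has depth $\le k$ is analytic. A $d$-dimensional fibre $E_t$ is pure if and only if $\dim(\Sigma_k\cap X_t)<k$ for all $k<d$, cf.\ \cite[Proposition 1.1.10]{HL}. One concludes by semicontinuity of fibre dimension and Remmert's theorem.

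\begin{lemma}\label{lemma:sequence}
Let $F$ be coherent on $X_T$ and let $(t_k)$ be a convergent sequence in $T$. After passing to a subsequence, there are a morphism $T'\to T$, a convergent sequence $(t'_k)$ lifting $(t_k)$, and a flat quotient $F'$ of $F_{T'}$ with $F'_{t'_k}=F_{t_k}$.
\end{lemma}
\begin{proof}
At the limit point choose a reduced analytic germ of minimal dimension which contains $t_k$ for infinitely many $k$, and apply (T4) to it. By minimality almost all of these terms lie in the dense Zariski open set of (T4). By properness their lifts have a convergent subsequence.
\end{proof}

\begin{Def}
We say that \emph{semistability is open} if in every family the semistable fibres form an open set for the classical topology. The degree system is \emph{harmonic} if the components of $t\mapsto\mu(E_t)$ are harmonic for every family of $d$-dimensional sheaves over a disc $\D\to S$.

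For $d'<d$ the system has \emph{property (G)} if the following holds. Let $E$ be a family of $d$-dimensional sheaves over $T$, and let $q_k:E_{t_k}\to Q_k$ be pure quotients with $(t_k)$ convergent and $\deg_{d-1}(Q_k)$ bounded above. Then $(q_k)$ has a convergent subsequence in $\Quot(E/T)$.
\end{Def}

For a harmonic system the components of the slope in a family over $T$ become pluriharmonic on a desingularization of $T_{\rm red}$. Differences of such functions therefore obey the maximum principle on $T$. Note also that the degree bound in (G) is automatic if $\mu(Q_k)\le\mu(E_{t_k})$, since then $\deg_{d-1}(Q_k)\le|\deg_{d-1}(E_{t_k})|$.

Following \cite[Section 2]{Toma21}, we say that the system \emph{comes from forms} in two cases.
\begin{itemize}
\item The degree $\deg_p$ is the integral, over the homology Todd class, of a closed $2p$-form on $X$ whose $(p,p)$-part is strictly positive on the fibres. Such a system is strong \cite[Corollary 2.7]{Toma21}. K\"ahler morphisms are the main example.
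\item $X=Y\times S$ for a compact manifold $Y$, and $\deg_p(F)=\int_Y\ch(F)\td(Y)\,\omega_p$. Here $\omega_p$ is a strictly positive $\partial\bar\partial$-closed $(p,p)$-form and the classes are taken in Bott--Chern cohomology. This includes slope semistability for a Gauduchon metric.
\end{itemize}
For these systems Toma proved the following version of Grothendieck's lemma.
\begin{enumerate}
\item[(T5)] \cite[Section 5]{Toma21} Let $d'<d$, let $E$ be a family of $d$-dimensional sheaves over $T$, let $K\subset T$ be compact and $b\in\R$. The pure quotients $Q$ of the sheaves $E_t$, $t\in K$, with $\deg_{d-1}(Q)\le b$ form a \emph{bounded} set. This means that for some $V\to T$ they all occur as fibres of one coherent sheaf on $X_V$ over points of a compact subset of $V$.
\end{enumerate}

\begin{prop}\label{prop:forms}
A degree system with $d'<d$ which comes from forms is harmonic and has property (G). If it is strong, then semistability is open.
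\end{prop}
\begin{proof}
Let $(q_k)$ be as in (G). We pass to subsequences freely. By (T5) and Lemma \ref{lemma:sequence} we have $Q_k\cong\cQ_{v_k}$, where $\cQ$ is a family over some $V\to T$ and $(v_k)$ is a convergent lift of $(t_k)$. The $q_k$ are then points of the linear space $H\to V$ which represents $\Hom(E_V,\cQ)$. After rescaling them, which does not change their kernels, we may assume that they converge in $H$. The image of the universal morphism $E_H\to\cQ_H$ is a quotient of $E_H$ whose fibre at $q_k$ is $Q_k$. Lemma \ref{lemma:sequence}, applied to this image, gives a morphism $H'\to\Quot(E/T)$ which sends a convergent sequence to $(q_k)$. This proves (G).

Suppose that the system is strong, that $E_t$ is semistable, and that $t_k\to t$ with $E_{t_k}$ not semistable. For large $k$ the sheaf $E_{t_k}$ is pure. By (G) a subsequence of the quotients $G(E_{t_k})$ converges to a $d$-dimensional quotient of $E_t$. As slopes are locally constant, its slope is smaller than $\mu(E_t)$. This is a contradiction.

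Harmonicity only has to be checked for $X=Y\times S$. Here $\deg_d$ is locally constant in families of $d$-dimensional sheaves, by continuity and Definition \ref{def:degrees}(2). By continuity again, it suffices to show that for any coherent sheaf $E$ on $Y\times\D$ the function $t\mapsto\deg_p(E_t)$ is harmonic off a finite set, after shrinking $\D$. Up to finite sets this function is additive in $E$. By induction on the dimension of the support, desingularization and (T4), it is enough to treat classes $\sum(-1)^i[R^i\pi_*V]$, where $\pi:W\to Y\times\D$ is proper, $W$ is a connected manifold mapping onto $\D$, and $V$ is locally free. Off a finite set, $W\to\D$ is a submersion and base change holds. The Riemann--Roch--Grothendieck theorem in Bott--Chern cohomology \cite{BSW} then identifies our function with
$$t\mapsto\int_{W_t}\ch(V)\,\td(T_{W/\D})\,\pi^*\omega_p .$$
Written with Chern forms, this is the fibre integral of a $\partial\bar\partial$-closed form. So it is harmonic.
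\end{proof}

\section{Limits of semistable sheaves}\label{section:limits}

We begin with a statement which needs no openness assumption and which applies to slope semistability for any degree system.

\begin{thm}\label{thm:limits}
Suppose that the degree system is strong or that $d'=d-1$. Let $F$ be a coherent sheaf on $X$, and let $(s_k)$ be a convergent sequence in $S$ such that all $F_{s_k}$ are semistable. After passing to a subsequence, there are a family $E$ over some $T\to S$ and lifts $t_k\to t$ of $(s_k)$ such that $E_{t_k}\cong F_{s_k}$ and $E_t$ is semistable.
\end{thm}

The proof rests on two propositions, which will be used again in the next section. Let $E$ be a $d$-dimensional sheaf on a fibre which is not semistable. By a \emph{flip} of $E$ we mean the middle term of a \emph{non-split} extension
$$0\to G(E)\to E'\to B(E)\to0 .$$

\begin{prop}\label{prop:step}
Let $E$ be a family of $d$-dimensional sheaves over $T$, and let $t\in T$ be such that $E_t$ is not semistable. After shrinking $T$ around $t$, there are a closed subspace $Z\ni t$ and an exact sequence $0\to\cB\to E_Z\to\cG\to0$ of families over $Z$, with $\cB_t=B(E_t)$, such that the following holds. Let $\sigma:T'\to T$ be the blow-up of $Z$ and $D$ its exceptional divisor. There is a family $E'$ over $T'$ with an exact sequence
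$$0\to E_{T'}\to E'\to\cB_D(D)\to0 .$$
For $t'\in D$ and $z=\sigma(t')$ there is an exact sequence
\begin{equation}\label{eq:flip}
0\to\cG_z\to E'_{t'}\to\cB_z\to0,
\end{equation}
and it does not split. In particular all fibres of $E'$ over $\sigma^{-1}(t)$ are flips of $E_t$.
\end{prop}
\begin{proof}
By (T1) the map $\Quot(E/T)\to T$ is an immersion at the point $G(E_t)$. After shrinking $T$ it identifies an open neighbourhood of this point with a closed subspace $Z\subset T$. Let $\cG$ be the universal quotient over $Z$ and $\cB$ its kernel.

We write $E$ for $E_{T'}$ and put $K:=\Ker(E\to\cG_D)$ and $E':=K(D)$. Then $E(-D)\subset K$ with quotient $\cB_D$, which gives the first sequence. Let $(A,\gm)$ be the local ring of $T'$ at $t'$ and let $g\in\gm$ be an equation of $D$. Since $\cG_D$ is flat over $A/(g)$ and $g$ is not a zero divisor, $\Tor_i^A(\cG_D,\C)$ vanishes for $i\ge2$ and equals $\cG_z$ for $i=1$. Hence $K$ is flat and we obtain \eqref{eq:flip}. Its first arrow is multiplication by $g$,
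$$\cG_z=E/(K+\gm E)\longrightarrow K/\gm K .$$

Suppose that \eqref{eq:flip} splits. Then there is a coherent sheaf $K_1$ with $\gm K\subset K_1\subset K$ such that $g$ induces an isomorphism $\cG_z\to K/K_1$. The sheaf $\cG_1:=E/K_1$ is annihilated by $g\gm$. The quotient $\cG_1/g\cG_1=\cG_D$ is flat over $A/(g)$, and the natural map $(gA/g\gm)\otimes_A\cG_1\to g\cG_1$ is the isomorphism just mentioned. By the local flatness criterion $\cG_1$ is flat over $A/g\gm$.

Let $D_1\supset D$ be the subspace of $T'$ which is defined by $g\gm$ at $t'$ and equals $D$ elsewhere. The flat quotient $\cG_1$ gives a morphism $D_1\to\Quot(E/T)$ with values in the open set $Z$. Thus $\sigma|_{D_1}$ factors through $Z\subset T$, that is, $D_1\subset D$. This says $g\in g\gm$, which is absurd.
\end{proof}

The second proposition plays the role of the combinatorial argument in \cite[Section 3]{Toma20}. We give a different proof, valid on any compact complex space.

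\begin{prop}\label{prop:termination}
There is no infinite sequence $E^0,E^1,\dots$ of $d$-dimensional sheaves on a fibre of $X\to S$ in which each $E^{n+1}$ is a flip of $E^n$.
\end{prop}
\begin{proof}
We first recall a standard fact.

\smallskip
$(*)$ \emph{A chain $G^0\subset G^1\subset\cdots$ of pure sheaves on a compact complex space with $\dim(G^{n+1}/G^n)\le d-2$ is stationary.}
\smallskip

Indeed, embed the space locally in a manifold of dimension $d+c$ and put $G^\vee:=\mathcal Ext^c(G,\cO)$. The maps $(G^{n+1})^\vee\to(G^n)^\vee$ are isomorphisms, and $G^n\to(G^n)^{\vee\vee}$ is injective \cite[Section 1.1]{HL}. So locally the $G^n$ form an increasing sequence of coherent subsheaves of $(G^0)^{\vee\vee}$. Such a sequence is stationary on compact sets.

Suppose now that an infinite sequence of flips exists. Write $B^n:=B(E^n)$ and $G^n:=G(E^n)$, so that we have non-split sequences
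\begin{equation}\label{eq:chain}
0\to G^n\to E^{n+1}\to B^n\to0 .
\end{equation}
All $E^n$ have the same $d$-cycle and the same slope $\nu$. We choose the sequence so that the sum of the multiplicities of this cycle is minimal.

Assume first that no $E^n$ is pure. Then $G^n\cap B^{n+1}=0$. Hence $G^n\subset G^{n+1}$, $B^{n+1}\subset B^n$ and $G^{n+1}/G^n\cong B^n/B^{n+1}$. The cycles $\cycle_{d-1}(B^n)$ decrease, so these quotients eventually have dimension $\le d-2$. By $(*)$ they eventually vanish. Then $E^{n+1}=G^n\oplus B^{n+1}$ and \eqref{eq:chain} splits, a contradiction.

A flip of a pure sheaf is pure, so we may now assume that all $E^n$ are pure. In particular $d'<d$. Let $P^n\supset B^n$ be the step of the Harder--Narasimhan filtration of $E^n$ formed by the factors of slope $>\nu$, and put $Q^n:=E^n/P^n\ne0$. The composite $G^n\to E^{n+1}\to Q^{n+1}$ vanishes on $P^n/B^n$. It induces a map $u_n:Q^n\to Q^{n+1}$ whose cokernel is a quotient of $B^n$. By induction on $n-m$ we get
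\begin{equation}\label{eq:epi}
\Hom\bigl(\Coker(Q^m\to Q^n),N\bigr)=0
\end{equation}
for all $m\le n$ and every pure $N$ with $\mu_{\max}(N)\le\nu$.

For fixed $m$ the kernels of the maps $Q^m\to Q^n$ increase with $n$ and become stationary. Let $I^m$ be the quotient of $Q^m$ by the largest of them. Then $I^m\subset I^{m+1}$, and $I^m$ embeds in $Q^n$ for $n\gg m$. The cycles $\cycle_d(I^m)$ are bounded by $\cycle_d(E^0)$, so they are constant for $m\ge m_1$, say. For $m\ge m_1$ the sheaf $I^m/I^{m_1}$ has dimension $\le d-1$. Its degree $\deg_{d-1}$ increases with $m$ and is bounded above, because $I^m$ is zero or of slope $\le\nu$. By Definition \ref{def:degrees}(2) this degree is eventually constant. So $(*)$ applies, and $I^m=I$ is independent of $m$ for $m\ge m_0$.

For $n\gg m_0$ the image of $Q^{m_0}\to Q^n$ is $I^{m_0}=I$, and this inclusion is a section of the surjection $Q^n\to I^n=I$. Therefore $\Coker(Q^{m_0}\to Q^n)$ is isomorphic to a direct summand of $Q^n$. By \eqref{eq:epi} it is zero. Hence $u_n$ is an isomorphism for large $n$, and \eqref{eq:chain} restricts to an exact sequence
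$$0\to P^n/B^n\to P^{n+1}\to B^n\to0 .$$
A splitting of this sequence would split \eqref{eq:chain}. In particular $P^n\neq B^n$, so $P^n$ is not semistable and $B(P^n)=B^n$. Thus the $P^n$, $n\gg0$, form an infinite sequence of flips with a smaller $d$-cycle. This contradicts minimality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:limits}]
Lemma \ref{lemma:sequence} gives a family $E$ and lifts $t_k\to t$ with $E_{t_k}\cong F_{s_k}$. If $E_t$ is not semistable, apply Proposition \ref{prop:step}. For $z\in Z$ near $t$ the sheaf $\cB_z$ is non-zero, and either $\dim\cB_z<d$ or $\mu(\cB_z)>\mu(E_z)$. The last inequality persists near $t$ because slopes are locally constant or because $\Gamma=\R$. So $t_k\notin Z$ for large $k$. These points lift to $T'$, and a subsequence converges to a point $t'$ over $t$. Passing to $E'$ keeps the fibres along the sequence and replaces the limit by a flip. By Proposition \ref{prop:termination} this can happen only finitely often.
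\end{proof}

\section{Families over arbitrary bases}\label{section:main}

Let $U\subset S$ be a Zariski open subset which is schematically dense, i.e.\ no non-zero local section of $\cO_S$ vanishes on $U$. For reduced $S$ this just means dense. Let $F$ be a coherent sheaf on $X$ which over $U$ is flat with semistable $d$-dimensional fibres. We call $T\to S$ \emph{admissible} if the preimage $U_T$ of $U$ is schematically dense in $T$. A \emph{$U$-modification} is a proper admissible morphism which is an isomorphism over $U$.

A \emph{pair} over $T$ is a family $E$ of $d$-dimensional sheaves over $T$ together with a homomorphism $\phi:F_T\to E$. Morphisms of pairs are homomorphisms compatible with the maps $\phi$. A pair over an admissible $T$ is a \emph{semistable envelope} of $F$ if
\begin{itemize}
\item $\phi$ is an isomorphism over $U_T$;
\item $E_t$ is semistable for every $t\in T$;
\item for every $t\in T$, all $d$-dimensional quotients of $\Coker(\phi_t)$ have slope $>\mu(E_t)$.
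\end{itemize}
The first two conditions express semistable reduction. The third is a minimality condition, see Corollary \ref{cor:functorial}.

\begin{thm}\label{thm:main}
Let $X\to S$ be a proper morphism of complex spaces with a $(d,d')$-degree system, and let $U$ and $F$ be as above. Assume one of the following:
\begin{enumerate}
\item[(a)] the degree system is strong and semistability is open;
\item[(b)] the degree system is harmonic with property (G), and $S\setminus U$ is compact.
\end{enumerate}
Then there are a $U$-modification $S'\to S$ and a semistable envelope $(E,\phi)$ of $F$ over $S'$ which is universal: every semistable envelope over an admissible $T$ is isomorphic to the pull-back of $(E,\phi)$ under a unique $S$-morphism $T\to S'$.

In particular this holds for every degree system coming from forms, provided that it is strong or that $S\setminus U$ is compact. For $d'=d$ it holds for every proper morphism.
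\end{thm}

The last two sentences follow from the rest by Proposition \ref{prop:forms} and the openness of purity.

For the proof we need intermediate notions. Let $J\subset\Gamma_{>0}$ be one of the sets $\emptyset$, $\Gamma_{>0}$, or $\Gamma_{\ge c}$ with $c>0$. A sheaf $E$ on a fibre is \emph{$J$-good} if it is pure and $\iota(E)\notin J$. For $\nu\in\Gamma$ let $\cT_J(\nu)$ be the class of sheaves of dimension $\le d$ all of whose $d$-dimensional quotients have slope in $\nu+J$. It contains the sheaves of dimension $<d$ and the semistable sheaves with slope in $\nu+J$. It is closed under quotients. It is closed under extensions, because $(\deg_{d-1},\dots,\deg_{d'})$ is additive and is $\ge0$ on sheaves of dimension $<d$. Considering images, we see that
\begin{equation}\label{eq:orthogonal}
\Hom(C,E)=0\quad\text{if $E$ is $J$-good and } C\in\cT_J(\mu(E)).
\end{equation}

A pair $(E,\phi)$ over a point is \emph{$J$-stable} if $E$ is $J$-good and $\Coker(\phi)\in\cT_J(\mu(E))$. A \emph{$J$-envelope} is a pair over an admissible $T$ with $J$-stable fibres such that $\phi$ is an isomorphism over $U_T$. For $J=\Gamma_{>0}$ this is a semistable envelope. We call a $J$-envelope \emph{universal} if its base is a $U$-modification of $S$ and it has the universal property of the theorem among $J$-envelopes.

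\begin{lemma}\label{lemma:rigid}
Let $(E,\phi)$ and $(E',\phi')$ be pairs over $T$ and let $t\in T$. If $\Hom(\Coker(\phi_t),E'_t)=0$, then near $t$ the functor of morphisms from the first pair to the second is represented by a closed subspace of $T$. If both pairs are $J$-stable at $t$, the same holds for the functor of isomorphisms.
\end{lemma}
\begin{proof}
Composition with $\phi$ is a homomorphism between the linear spaces which represent $\Hom(E,E')$ and $\Hom(F_T,E')$. It is injective over $t$, so by Nakayama's lemma it is a closed embedding near $t$. Its pull-back by the section $\phi'$ is the required subspace.

Let both pairs be $J$-stable at $t$. If $\mu(E_t)\ne\mu(E'_t)$, there are no isomorphisms near $t$. Otherwise \eqref{eq:orthogonal} lets us apply the first assertion to morphisms in both directions and to endomorphisms. Near $t$ the only endomorphisms are then the identities. So the isomorphisms are represented by the intersection of the two subspaces of morphisms.
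\end{proof}

In particular isomorphisms between $J$-envelopes are unique. Hence universal $J$-envelopes restrict to open subsets of $S$, and they glue if they exist locally on $S$.

\begin{lemma}\label{lemma:local-moduli}
Let $p=(E_0,\phi_0)$ be a $J$-stable pair over $s\in S$. There is a pair over a complex space $M\to S$, with fibre $p$ at a point $0\in M$, such that:
\begin{enumerate}
\item every pair over a germ $(T,t)\to(S,s)$ with fibre $p$ at $t$ is induced by an $S$-morphism $(T,t)\to(M,0)$;
\item two $S$-morphisms from any space to $M$ which induce isomorphic pairs are equal.
\end{enumerate}
\end{lemma}
\begin{proof}
We may assume that $S$ is a subspace of an open set in $\C^m$, with coordinates $s_i$. A family over $T$ is the same as a $T$-flat sheaf on $X\times T$ on which the two pull-backs of each $s_i$ act in the same way. Let $\cE$ on $X\times V$ be the semi-universal deformation (T3) of $E_0$, viewed as a sheaf on $X$. By (T2) the condition on the $s_i$ defines a closed subspace $V_1\subset V\times S$. Let $W\to V_1$ be the linear space which represents $\Hom(F_{V_1},\cE_{V_1})$, with base point $0:=\phi_0$. The tautological pair over $W$ inherits from $\cE$ both property (1) and formal versality.

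By Lemma \ref{lemma:rigid} the isomorphisms between the two pull-backs of this pair to $W\times_SW$ are represented near $(0,0)$ by a closed subspace $R$. Formal versality says that the first projection $R\to W$ is formally smooth at $(0,0)$, so it is smooth there. Its fibre over $0$ is a smooth subgerm $O\subset W$. Choose functions $x_1,\dots,x_r$ on $W$ which vanish at $0$ and restrict to coordinates on $O$, and let $M$ be their zero space. Then $R\cap(W\times_SM)\to W$ is an isomorphism of germs. This gives (1) for $M$. It also shows that $R\cap(M\times_SM)$ is the diagonal near $(0,0)$, which gives (2) after shrinking $M$.
\end{proof}

The next proposition allows us to forget all choices made in the construction of an envelope.

\begin{prop}\label{prop:descent}
If $F$ has a $J$-envelope over some $U$-modification $T\to S$, then it has a universal $J$-envelope over some $S'\to S$, and the induced map $T\to S'$ is surjective.
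\end{prop}
\begin{proof}
\emph{Step 1: the topological space.} Call two points of $T$ equivalent if they have the same image in $S$ and carry isomorphic pairs. By Lemma \ref{lemma:rigid} the graph of this relation is closed in $T\times_ST$. As $T\to S$ is proper, the quotient $S'$ is a locally compact Hausdorff space, and the maps $\rho:T\to S'$ and $S'\to S$ are proper. We view the points of $S'$ as isomorphism classes of pairs.

Consider any $J$-envelope over an admissible $T_1$. Let $I\subset T_1\times_ST$ be the closed set where the two pairs are isomorphic. The projection $I\to T_1$ is proper. Its image contains the dense set $U_{T_1}$, since over $U$ both pairs are isomorphic to $(F,\id)$. So it is surjective, and all fibres over $T_1$ belong to $S'$. The resulting map $\kappa:T_1\to S'$ is continuous, because its composite with the quotient map $I\to T_1$ is continuous.

\emph{Step 2: charts.} Let $p\in S'$ and let $M=M_p$ be as in Lemma \ref{lemma:local-moduli}. The local classifying maps at the points of $\rho^{-1}(p)$ agree on overlaps, by part (2) of that lemma. They glue to a morphism $g:\rho^{-1}(\Omega_p)\to M$, where $\Omega_p$ is an open neighbourhood of $p$. By (2) again, $g$ descends to a continuous injection $\bar g_p:\Omega_p\to M$. Replace $\Omega_p$ by a relatively compact open neighbourhood of $p$, and remove from $M$ the image of its boundary. Then $\bar g_p$ and $g$ are proper.

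Let $N_p\subset M$ be the closed subspace defined by the kernel of $\cO_M\to g_*\cO$, which is coherent by Grauert's theorem. The map $\bar g_p:\Omega_p\to N_p$ is a homeomorphism. The space $N_p$ is admissible, since $\cO_{N_p}\subset g_*\cO$. The part of $\rho^{-1}(\Omega_p)$ over $U$ is an open subspace $U'$ of $U$. On it $g$ is a proper $S$-morphism to $M_U$, hence a closed embedding. So $(N_p)_U\cong U'$, and the pair there is $(F,\id)$. Thus $N_p$ carries a $J$-envelope.

\emph{Step 3: maps to the charts.} Let $T_1$ be as in Step 1, let $t\in T_1$ and $p=\kappa(t)$. Near $t$ the map $\kappa$ takes values in $\Omega_p$, and the pair is induced by a morphism $h:T_1\to M_p$. By Lemma \ref{lemma:local-moduli}(2), $h$ equals $\bar g_p\circ\kappa$ on points, and on $U_{T_1}$ it is the composite $U_{T_1}\to U'\to N_p$. By schematic density $h$ factors through $N_p$.

\emph{Step 4: gluing.} Let $q\in\Omega_p$. Step 3 with $T_1=N_p$ gives a morphism of germs $(N_p,\bar g_p(q))\to(N_q,0)$ which is compatible with the pairs. It is a local homeomorphism and an isomorphism over $U$. It is injective on tangent spaces, by Lemma \ref{lemma:local-moduli}(2) for $M_p$. So it is a closed embedding of germs whose ideal vanishes over $U$. As $N_q$ is admissible, it is an isomorphism.

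Hence any two charts are locally isomorphic on their overlap, as spaces over $S$ carrying a pair. These isomorphisms are unique by Lemmas \ref{lemma:local-moduli} and \ref{lemma:rigid}. They define a complex structure on $S'$ and a $J$-envelope over it. By Step 2, $S'\to S$ is a $U$-modification. The maps of Step 3 are unique as well, so they glue and give the universal property.
\end{proof}

In case (b) we need the following lemma. Its proof adapts an argument of \cite[Section 2.1]{Teleman}.

\begin{lemma}\label{lemma:finite}
Suppose that the degree system is harmonic with property (G), and let $E$ be a family of pure sheaves over $T$.
\begin{enumerate}
\item If $t_k\to t$ and $\iota(E_{t_k})=c>0$ for all $k$, then $\iota(E_t)\ge c$.
\item If the fibres are semistable outside a compact subset of $T$, then $t\mapsto\iota(E_t)$ takes finitely many values, and the sets $\{\iota\ge c\}$ are closed.
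\end{enumerate}
\end{lemma}
\begin{proof}
Consider the open and closed part of $\Quot(E/T)$ where kernel and quotient are both $d$-dimensional. For $q$ in it over $t$ put $\lambda(q):=\mu(\Ker q)-\mu(E_t)$. This function is continuous.

In (1), a subsequence of the quotients $G(E_{t_k})$ converges by (G). The limit $q$ satisfies $\lambda(q)=c$, so $\iota(E_t)\ge c$.

For (2) let $Q$ be an irreducible component containing a pure quotient $q$ with $\lambda(q)>0$. We claim that $\lambda$ is constant on $Q$. Otherwise let $\lambda_j$ be its first non-constant component. By the maximum principle $\lambda_j$ does not attain its supremum on $Q$. Pure quotients are dense in $Q$, so there are pure quotients $q_k\in Q$ with $\lambda_j(q_k)\to\sup_Q\lambda_j$. For large $k$ we have $\lambda(q_k)>\lambda(q)>0$, so $q_k$ lies over the given compact set. By (G) a subsequence converges, and the supremum is attained. This contradiction proves the claim.

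Suppose that the values $\iota(E_{t_k})>0$ are pairwise distinct. By (G) a subsequence of the quotients $G(E_{t_k})$ converges. Infinitely many of them then lie on one irreducible component, contrary to the claim. So $\iota$ takes finitely many values. The last assertion now follows from (1).
\end{proof}

\begin{prop}\label{prop:induction}
Let $E$ be a family over an admissible $T$ with semistable fibres over $U_T$. Suppose that we are in one of the following cases:
\begin{enumerate}
\item[(i)] $J=\emptyset$;
\item[(ii)] $J=\Gamma_{>0}$, the degree system is strong and semistability is open;
\item[(iii)] $J=\Gamma_{\ge c}$, the degree system is harmonic with property (G), and all fibres of $E$ are pure with $\iota\le c$.
\end{enumerate}
Then $E$ has a universal $J$-envelope with respect to $(T,U_T)$. A fibre of this envelope over a point $t\in T$ is isomorphic to $E_t$ if $E_t$ is $J$-good. Otherwise it is obtained from $E_t$ by a non-empty finite sequence of flips.
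\end{prop}
\begin{proof}
Say that $(E,t)$ is \emph{solvable} if a universal $J$-envelope exists over a neighbourhood of $t$ and its fibres over $t$ are as described. Since universal envelopes glue, it suffices to show that every $(E,t)$ is solvable.

The set where the fibres of $E$ are $J$-good is open. This follows from the openness of purity in case (i), from the hypothesis in case (ii), and from Lemma \ref{lemma:finite}(1) in case (iii). Over this set $(E,\id)$ is a $J$-envelope, so $(E,t)$ is solvable there by Proposition \ref{prop:descent}.

Suppose that $E_t$ is not $J$-good, and apply Proposition \ref{prop:step}. We claim that after shrinking $T$ we have
\begin{equation}\label{eq:persist}
0\neq\cB_z\in\cT_J(\mu(E_z))\quad\text{for all } z\in Z .
\end{equation}
If $E_t$ is not pure, this holds because $\dim\cB_z=\dim\cB_t<d$. This covers case (i). If $E_t$ is pure in case (ii), then $\cB_z$ is semistable for $z$ near $t$, and $\mu(\cB_z)-\mu(E_z)$ is a positive constant.

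In case (iii) the function $z\mapsto\mu(\cB_z)-\mu(E_z)$ is $\le c$, with equality at $t$. The maximum principle, applied to one component after the other, shows that it equals $c$ near $t$. Thus $\cB_z$ has the maximal slope among the subsheaves of $E_z$. So it is semistable, and \eqref{eq:persist} holds. In this case we shrink $T$ further so that all $\cG_z$ are pure. Since $\mu(\cB_z)=\mu_{\max}(E_z)$, we have $\mu_{\max}(\cG_z)\le\mu(\cB_z)$. By \eqref{eq:flip} all fibres of $E'$ are then again pure with $\iota\le c$.

By \eqref{eq:persist} and \eqref{eq:orthogonal} no fibre of $E$ over $Z$ is $J$-good, so $Z\cap U_T=\emptyset$. Therefore $\sigma:T'\to T$ is a $U_T$-modification, and in each case $E'$ satisfies the same hypotheses as $E$.

Assume that $(E',t')$ is solvable for all $t'\in\sigma^{-1}(t)$. After shrinking $T$, the family $E'$ then has a universal $J$-envelope $(E'',\psi)$ over some $T''\to T'$. Corresponding fibres of $E$, $E'$ and $E''$ have the same slope, by continuity. At a point $t''$ the cokernel of the composite $E_{T''}\to E'_{T''}\to E''$ is an extension of $\Coker(\psi_{t''})$ by zero or by a quotient of some $\cB_z$. By \eqref{eq:persist} the composite is a $J$-envelope of $E$. Its fibres over $t$ arise from $E_t$ by non-empty finite sequences of flips. By Proposition \ref{prop:descent}, $(E,t)$ is solvable.

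So if $(E,t)$ is not solvable, some $(E',t')$ is not solvable either, and $E'_{t'}$ is a flip of $E_t$. Iterating, we contradict Proposition \ref{prop:termination}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Proposition \ref{prop:descent} it is enough to find a semistable envelope over some $U$-modification.

We first reduce to the flat case. The points of $\Quot(F/S)$ over $U$ at which the quotient map is an isomorphism form a Zariski open subspace isomorphic to $U$. Let $\widetilde S$ be its schematic closure. Locally on $S$, (T4) applied to $S_{\rm red}$ gives a space which is proper over $S$ and maps to $\Quot(F/S)$. Its image is closed and contains a dense subset of $\widetilde S$. So $\widetilde S\to S$ is proper, and it is a $U$-modification. A semistable envelope of the universal quotient over $\widetilde S$ gives one of $F$ by composition. Hence we may assume that $F$ is flat.

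Case (a) is now Proposition \ref{prop:induction}(ii).

In case (b) let $E^0$ over $S_0$ be the universal $\emptyset$-envelope of $F$. Its fibres are pure. Suppose that a family $E^i$ of pure sheaves over a $U$-modification $S_i$ has been constructed, and write $\iota_i(x):=\iota(E^i_x)$. The preimage of $S\setminus U$ in $S_i$ is compact. By Lemma \ref{lemma:finite} the function $\iota_i$ therefore has a maximum $c_i$. If $c_i>0$, let $E^{i+1}$ over $S_{i+1}$ be the universal $\Gamma_{\ge c_i}$-envelope of $E^i$ given by Proposition \ref{prop:induction}(iii). Then $c_{i+1}<c_i$.

We claim that $c_i=0$ for some $i$. Otherwise put
$$A_i:=\{x\in S_i\ :\ \iota_i(x)\ge c_j\ \text{for some } j\}.$$
This set is non-empty. As $\iota_i$ takes finitely many values, it equals $\{\iota_i\ge c_j\}$ for large $j$, so it is compact. If $y\in S_{i+1}$ lies over $x\in S_i$, then either $E^{i+1}_y\cong E^i_x$ or $\iota_{i+1}(y)<c_i=\iota_i(x)$. Thus $A_{i+1}$ maps to $A_i$, and there is a point $(x_i)$ in the inverse limit of the $A_i$.

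For each $i$ there is $j\ge i$ with $\iota_i(x_i)\ge c_j>\iota_{j+1}(x_{j+1})$. Hence the sequence of sheaves $E^i_{x_i}$ changes infinitely often. By Proposition \ref{prop:induction} each change is a non-empty sequence of flips. This contradicts Proposition \ref{prop:termination} and proves the claim.

Let $c_i=0$. Then all fibres of $E^i$ are semistable. Every fibre of the cokernel of $F_{S_i}\to E^i$ is a successive extension of quotients of sheaves in $\cT_\emptyset(\nu)$ or in $\cT_{\Gamma_{\ge c_j}}(\nu)$, $j<i$, where $\nu$ is the slope at the point considered. So it lies in $\cT_{\Gamma_{>0}}(\nu)$, and $E^i$ is a semistable envelope of $F$.
\end{proof}

\begin{cor}\label{cor:functorial}
In the situation of Theorem \ref{thm:main} the following hold.
\begin{enumerate}
\item For every admissible $T\to S$, the universal semistable envelope of $F_T$ is the pull-back of $(E,\phi)$ to the schematic closure of $U_T$ in $T\times_SS'$.
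\item Every automorphism of $(X\to S,U,F)$ which preserves the degrees lifts uniquely to $(S',E,\phi)$.
\item Let $T\to S'$ be admissible, let $E'$ be a family of semistable sheaves over $T$, and let $\psi:F_T\to E'$ be an isomorphism over $U_T$. Then $\psi$ factors uniquely through $\phi_T:F_T\to E_T$.
\end{enumerate}
\end{cor}
\begin{proof}
Assertions (1) and (2) follow from the universal property. In (3) the slopes of $E_t$ and $E'_t$ agree by continuity. By \eqref{eq:orthogonal} and Lemma \ref{lemma:rigid} the factorizations are represented by a closed subspace of $T$. It contains $U_T$, so it equals $T$.
\end{proof}

\section{Applications to moduli of semistable sheaves}\label{section:applications}

The compactness criterion \cite[Theorem 5.1]{Toma20} has four hypotheses: Zariski openness of semistability, boundedness, semistable reduction, and existence of a moduli space. Theorem \ref{thm:main}(a) shows that for every strong degree system the third is a consequence of the first. For general Gauduchon metrics both of these may fail. Theorem \ref{thm:limits} still gives the following.

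\begin{cor}
Let $Y$ be a compact Gauduchon manifold and let $\cP$ be a property of coherent sheaves which is closed in flat families. Suppose that the slope semistable torsion-free sheaves with property $\cP$ form a bounded set and are all stable. Then they form a sequentially compact subset of the moduli space of simple sheaves \cite{KO}.
\end{cor}
\begin{proof}
By boundedness and Theorem \ref{thm:limits}, any sequence of such sheaves has a subsequence of the form $E_{t_k}$, where $E$ is a family, $t_k\to t$ and $E_t$ is semistable. The sheaf $E_t$ has property $\cP$, so it is stable and hence simple. The classifying map of $E$ is therefore defined and continuous near $t$.
\end{proof}

Since the modification in Theorem \ref{thm:main} does not touch $U$, it yields compactifications of algebraic families. No finite cover is needed, and the polarization may be irrational.

\begin{cor}
Let $Y$ be a complex projective scheme with a $(d,d')$-degree system given by a K\"ahler form, and let $U$ be a reduced quasi-projective scheme. Every flat algebraic family of semistable sheaves on $Y$ over $U$ extends to such a family over some projective compactification of $U$.
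\end{cor}
\begin{proof}
Extend the family to a coherent sheaf $F$ on $Y\times S$, where $S$ is a projective closure of $U$, and apply Theorem \ref{thm:main}. The space $S'$ is Moishezon, so $S'\to S$ is a proper morphism of algebraic spaces \cite[Theorem 7.3]{Artin}. As it is an isomorphism over $U$, it is dominated by a blow-up of $S$ with centre outside $U$ \cite[Corollaire 5.7.12]{RG}. The pull-back of $(E,\phi)$ to this blow-up is algebraic by GAGA.
\end{proof}

\section{A criterion for the K\"ahler property}\label{section:surfaces}

We finally show that the compactness assumption in Theorem \ref{thm:main}(b) cannot be removed, even if one gives up universality and allows any proper surjective base change. Let $Y$ be a connected compact complex surface with a Gauduchon metric. We use slope semistability of torsion-free sheaves, with $\mu=\deg/\operatorname{rank}$. The surface is K\"ahlerian if and only if $b_1(Y)$ is even \cite{Buchdahl}, and this is the case if and only if the degree vanishes on $\operatorname{Pic}^0(Y)$ \cite[Section 1.3]{LT}. For K\"ahlerian $Y$, Theorem \ref{thm:main}(a) therefore gives semistable reduction over all bases. Here is the converse.

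\begin{thm}\label{thm:surface}
Suppose that $Y$ is not K\"ahlerian. Then there are a bidisc $S$ and a rank two vector bundle $F$ on $Y\times S$, with stable fibres over a dense Zariski open subset of $S$, such that the following holds. There is no proper surjective morphism $\pi:T\to S$ carrying a family $E'$ of semistable sheaves with $E'_t\cong F_{\pi(t)}$ for all $t$ in a dense subset of $T$.
\end{thm}
\begin{proof}
We deform a bundle given by Serre's construction, as in \cite{EF}. Write $K$ for the canonical bundle and $p_g=h^0(K)$.

\emph{Step 1: a disc of extensions.} Let $(L_a)$, $a\in H^1(Y,\cO_Y)$, be the family of line bundles given by the exponential map. The function $a\mapsto\deg L_a$ is a non-zero $\R$-linear form. Line bundles of negative degree have no sections. So the $a$ for which one of $L_a^{-1}$, $K\otimes L_a$, $K\otimes L_a^{-1}$ has a non-zero section form a proper analytic subset. It cannot contain the real hyperplane $\{\deg L_a=0\}$. Hence there is a holomorphic family $(L_z)_{z\in\D}$ over a small disc with $\deg L_z=\re z$ and
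\begin{equation}\label{eq:vanishing}
H^0(L_z^{-1})=H^0(K\otimes L_z)=H^0(K\otimes L_z^{-1})=0 .
\end{equation}
Choose a finite set $A\subset Y$ with $|A|>2p_g$ and $H^0(K\otimes\cI_A)=0$. Since $H^2(L_z)=0$ for all $z$ and $\D$ is Stein, Serre's construction on $Y\times\D$ is unobstructed. It gives a family of vector bundles
$$0\to L_z\to E_z\to\cI_A\to0,\qquad\mu(E_z)=\tfrac12\re z .$$
Put $L:=L_0$ and $E:=E_0$. A line bundle of degree $\ge0$ has no non-zero map to $\cI_A$. Hence $L$ is the only invertible subsheaf of $E$ of degree $\ge0$.

\emph{Step 2: the deformations of $E$ are unobstructed.} Let $\theta:E\to E\otimes K$. By \eqref{eq:vanishing} it maps $L$ to $L\otimes K$. The induced map $\cI_A\to\cI_A\otimes K$ is multiplication by some $\beta\in H^0(K)$. So $\theta-\beta$ maps $E$ to $L\otimes K$. Its restriction to $L$ is a section of $K$ which vanishes on $A$, because the bundle map $L\to E$ does. This section is zero by the choice of $A$. Thus $\theta-\beta$ comes from $\Hom(\cI_A,L\otimes K)=H^0(L\otimes K)=0$.

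By Serre duality the trace-free part of $\Ext^2(E,E)$ vanishes. Therefore the base $(V,0)$ of the semi-universal deformation $\cE$ of $E$ is smooth \cite{EF}. We identify $V$ with a ball in $\Ext^1(E,E)$.

\emph{Step 3: the non-stable locus.} As $\Hom(L,\cI_A)=0$, a neighbourhood of the point $E\to\cI_A$ in $\Quot(\cE/V)$ is identified with a closed subspace $Z\subset V$, after shrinking $V$. The quotients with invertible kernel of degree $\ge b$ form a subset of $\Quot(\cE/V)$ which is proper over $V$, for each $b\in\R$ \cite[Section 2.1]{Teleman}. In view of Step 1 we may thus shrink $V$ so that:

\smallskip
$(**)$ \emph{every invertible subsheaf $N\subset\cE_v$ with $\deg N\ge\mu(\cE_v)$ gives a point of $Z\subset\Quot(\cE/V)$.}
\smallskip

In particular $\cE_v$ is stable for $v\notin Z$. We check that $Z\ne V$ as germs. The tangent space $T_0Z$ lies in the kernel of the composite
$$\Ext^1(E,E)\to\Ext^1(L,E)\to\Ext^1(L,\cI_A).$$
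The cokernel of the first map embeds in $\Ext^2(\cI_A,E)$, which is dual to $\Hom(E,\cI_A\otimes K)=H^0(K)$. The cokernel of the second embeds in $H^2(\cO_Y)$. On the other hand $\dim\Ext^1(L,\cI_A)\ge|A|>2p_g$, since $H^0(L^{-1})=0$. So the composite is non-zero. Hence there is a non-zero holomorphic function $h$ on $V$ which vanishes on $Z$.

\emph{Step 4: the family $F$.} For small $z$ the family $(E_z)$ is induced by a map $\gamma:(\D,0)\to(V,0)$, and the subsheaves $L_z$ give points of $Z$. Since $Z\to V$ is injective, $(**)$ shows that $L_z$ is the only invertible subsheaf of $E_z$ which can violate stability. So $E_z$ is stable for $\re z<0$. For $\re z>0$ it is destabilized by $L_z$. Choose a vector $v$ such that $w\mapsto h(wv)$ is not identically zero. Let $F$ be the pull-back of $\cE$ by
$$(z,w)\mapsto\gamma(z)+wv$$
to a small bidisc $S$. Its fibres are stable on the dense Zariski open set where the pull-back of $h$ does not vanish. On the disc $C:=\{w=0\}$ they are the $E_z$.

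\emph{Step 5: no reduction exists.} Suppose that $\pi$ and $E'$ are as in the statement. By continuity and semicontinuity we have
$$\mu(E'_t)=\mu(F_{\pi(t)})\quad\text{and}\quad\Hom(F_{\pi(t)},E'_t)\ne0\quad\text{for all } t\in T .$$
As $\pi$ is proper and surjective, some irreducible component $C'$ of $\pi^{-1}(C)$ maps onto $C$. Write $\pi(t)=(z(t),0)$ for $t\in C'$. If $\re z(t)<0$, then $E_{z(t)}$ is stable, so a non-zero map $E_{z(t)}\to E'_t$ is injective. Hence the analytic set
$$\{t\in C'\ :\ \Hom(L_{z(t)},E'_t)\ne0\}$$
contains a non-empty open subset of $C'$, and it equals $C'$. At a point with $\re z(t)>0$ we have $\deg L_{z(t)}>\mu(E'_t)$. This contradicts the semistability of $E'_t$.
\end{proof}

Stable bundles are semistable for the $(2,0)$-degree system of $Y$, and $(2,0)$-semistable sheaves are slope semistable. So the same family $F$ has no reduction for this Gieseker-type condition either.

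\end{document}
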